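\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\St}{{\rm St}}
\newcommand{\ch}{{\rm ch}\,}
\newcommand{\trace}{{\rm trace}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\zed}{{\mathbb Z}}
\newcommand{\vv}{{\bf v}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fact}[2]{\medskip\noindent(#1)\quad{\sl #2}\medskip}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\centerline{\bf On separation of variables for the conjugation action of quantum groups}

\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
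\bigskip\bigskip

\noindent{\bf Abstract}\quad Let $G$ be a quantum reductive group with simply connected derived group, over a commutative ring $k$ and at any invertible parameter. We show that $k[G]$, under conjugation, is filtered by tensor products of induced modules with the algebra of class functions. The same holds for quantum matrices and other quantum monoids. This extends a theorem of Donkin on quantum general linear groups over a field. Over a field, at a root of unity of any order, we then find all points of the spectrum of the class functions at which $k[G]$ is locally the tensor product of a $G$-module with the class functions. They are exactly the points at which a Steinberg character does not vanish. The proofs use canonical bases and tilting modules.

\section{Introduction}

Richardson, \cite{Ri}, following Kostant's work on the Lie algebra, \cite{Ko}, proved that the coordinate algebra of a simply connected semisimple group in characteristic $0$ is, under conjugation, the tensor product of a module with the algebra of class functions. Such a decomposition is called a separation of variables. In positive characteristic Donkin, \cite{D1}, obtained a filtration in its place. In \cite{D3} he treats the quantum general linear group over a field, and its bialgebra of polynomial functions, whose generic invariants had been found by Domokos and Lenagan, \cite{DL}. The main result, \cite[Theorem 7.4]{D3}, is a filtration at a root of unity, whose sections are tensor products of sums of induced modules with the class functions. A separation of variables is obtained, \cite[Corollary 7.9]{D3}, only when the parameter is not a root of unity.

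We improve on this in two ways. Let $A$ be the coordinate algebra of a quantum reductive group $G$ with simply connected derived group, or of a suitable quantum monoid, and let $J$ be its algebra of class functions. First we prove, Theorem 4.3, that the filtration exists in every Dynkin type, over every commutative ring and at every invertible parameter. In particular $A$ is free over $J$. The generators are indexed by canonical basis elements and have explicit leading terms.

Secondly we decide, Theorem 6.3, where the filtration can be replaced by a separation of variables. Let the base be a field and the parameter a root of unity. Let $\delta\in J$ be the character of the first Steinberg module in characteristic $0$, and of the second in characteristic $p$. For a prime ideal $\pp$ of $J$ we prove that
$$A_\pp\cong H\otimes J_\pp\ \hbox{ for some $G$-module $H$}\iff A_\pp \hbox{ is $G$-injective}\iff\delta\notin\pp .$$
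Over the whole open set $\delta\neq0$ we decompose $A$ as a sum of tensor products of injective $G$-modules with stably free $J[\delta^{-1}]$-modules. This has the form of Richardson's theorem, with injective modules in place of simple ones. It appears to be new even for quantum general linear groups, and it shows that \cite[Corollary 7.9]{D3} fails at every root of unity $q\neq1$ when $n\geq2$.

For generic parameter, separation of variables in all types is due to Joseph and Letzter, \cite{JL}, for the locally finite part of the quantized enveloping algebra. See also Caldero, \cite{Ca}, and, for quantum matrices, Aizenbud and Yacobi, \cite{AY}. Our leading term argument is an integral version of the crystal basis proof of Baumann, \cite{Ba}. Xiao and Zhu, \cite{XZ}, use related filtrations for classical groups and Vinberg monoids over a field, also for twisted conjugation, and they suggest that their results should extend to quantum groups. The good filtration and the invariants of $k[G]$ at roots of unity have recently been studied by Losev, Tsymbaliuk and Vu, \cite{LTV}; see also \cite{Vu}. In the proof of Theorem 6.3 we use Donkin's description of invariants by traces on tilting modules, \cite[Proposition 6.8]{D3}, and an averaging argument modelled on Higman's criterion. The divisibility of projective characters by the Steinberg character is familiar from finite Chevalley groups, \cite{L1}, and small quantum groups, \cite{La}.

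Section 2 collects what we need about quantum groups. Section 3 describes the leading terms of covariants, and the filtration is deduced in Section 4. Section 5 concerns Steinberg modules, and Section 6 contains the results on separation of variables. In Section 7 we return to the general linear groups of \cite{D3}.

\section{Quantum groups and good filtrations}

Fix a root datum of finite type, as in \cite[2.2]{L}, with weight lattice $X$, simple roots $\alpha_i$, $i\in I$, and Weyl group $W$. We put $d_i=(i\cdot i)/2$ and write $\ip i\lambda$ for the value of the $i$th simple coroot on $\lambda\in X$. Let $X^+$ be the set of dominant weights, $\leq$ the dominance order, and $\lambda^*=-w_0\lambda$. A subset $\pi$ of $X^+$ is {\it saturated} if it contains every dominant weight below one of its elements.

Let $k$ be a commutative ring and $v\in k$ a unit. We regard $k$ as a $\zed[\vv,\vv^{-1}]$-algebra via $\vv\mapsto v$. Base change of Lusztig's integral forms gives the modified enveloping algebra $\dot U$, with idempotents $1_\lambda$, and the algebra $U^-$ generated by the divided powers $F_i^{(a)}$. Let $k[G]$ be the Hopf algebra spanned by the linear forms on $\dot U$ dual to the canonical basis, \cite[29.5]{L}, and let $S$ be its antipode. Restriction to the torus is the algebra map
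$$k[G]\to k[T]=k[X],\qquad f\mapsto\textstyle\sum_\lambda f(1_\lambda)e^\lambda .$$

A $G$-module is a right $k[G]$-comodule $V$. It is an integrable $\dot U$-module, with weight spaces $V^\lambda$, and we also write $V^T$ for $V^0$. Duals are formed using $S$. Thus, for $V$ free of finite rank over $k$, there are $G$-maps $V^*\otimes V\to k$ and $k\to V\otimes V^*$, and $V^{**}\cong V$.

For $\lambda\in X^+$ let $\Delta(\lambda)$ be the Weyl module, with generator $x_\lambda$. Let $\nabla(\lambda)=\Delta(\lambda^*)^*$ be the induced module, with $\nabla(\lambda)^\lambda=ky_\lambda$. Both are free over $k$, with character given by Weyl's formula. A {\it Weyl filtration} is a finite filtration whose sections are Weyl modules. A {\it good filtration} is an ascending exhaustive filtration whose sections are induced modules. From \cite[14.4.11, 21.1.2, 31.2]{L} we have:

\fact{1}{As a $U^-$-module, $\Delta(\lambda)$ is defined by the relations $F_i^{(a)}x_\lambda=0$, $a>\ip i\lambda$. The $G$-maps $\Delta(\lambda)\to V$ correspond to the vectors in $V^\lambda$ killed by all $E_i^{(a)}$, $a>0$. Dually, the $G$-maps $V\to\nabla(\lambda)$ correspond to the linear forms on $V^\lambda$ vanishing on all $F_i^{(a)}V^{\lambda+a\alpha_i}$, $a>0$.}

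Let $G_i$ be the quantum subgroup with weight lattice $X$ and the single simple root $\alpha_i$. The theory of based modules, \cite[27.1.8, 27.3]{L}, see also \cite{Ka}, gives the first two assertions of the following. The third is \cite[32.1.5]{L}.

\fact{2}{A tensor product of modules with Weyl (resp.\ good) filtrations has a Weyl (resp.\ good) filtration. These properties are also preserved by restriction to $G_i$. For modules $V,V'$ of finite rank we have $V\otimes V'\cong V'\otimes V$.}

By (1), an extension with submodule $\nabla(\mu)$ splits if the quotient is $k$-free and has no weight greater than $\mu$. There is a dual statement for $\Delta(\lambda)$, and one obtains:

\fact{3}{$\Ext^1_G(\Delta(\lambda),\nabla(\mu))=0$ for all $\lambda,\mu$, and $\Ext_G^1(\nabla(\lambda),\nabla(\mu))=0$ unless $\mu<\lambda$. The module $\Hom_G(\Delta(\lambda),\nabla(\mu))$ is $k$ if $\lambda=\mu$ and is $0$ otherwise. Every non-zero submodule of $\nabla(\lambda)$ has $\lambda$ as a weight.}

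Let $\pi$ be saturated. We say that $V$ {\it belongs to} $\pi$ if all its dominant weights lie in $\pi$, and we write $O_\pi(V)$ for the largest submodule of $V$ belonging to $\pi$. Applying $O_\pi$ to the regular comodule $k[G]$ gives a subcoalgebra $A(\pi)$. It contains the coefficient functions of all modules belonging to $\pi$. The refined Peter--Weyl theorem, \cite[29.2, 29.3]{L}, has the following dual form. Here $x_\lambda^*$ is the weight vector of $\Delta(\lambda)^*$ dual to $x_\lambda$.

\fact{4}{Let $\lambda$ be maximal in a finite saturated set $\tau$. Then, as bicomodules,
$$A(\tau)/A(\tau\setminus\{\lambda\})\cong\nabla(\lambda)\otimes\Delta(\lambda)^*,$$
and $f(1_\lambda)$ is the coefficient of $y_\lambda\otimes x_\lambda^*$ in the image of $f\in A(\tau)$.}

We shall use the following standard lemma.

\begin{lemma}
Let $V$ have a good filtration and let $\mu$ be maximal in a saturated set $\tau$. There is an isomorphism, natural in $V$,
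$$O_\tau(V)/O_{\tau\setminus\{\mu\}}(V)\cong\nabla(\mu)\otimes\Hom_G(\Delta(\mu),V).$$
\end{lemma}

\begin{proof}
Both sides commute with unions, so we may take the filtration to be finite. By (3) we may reorder it so that the sections labelled by $\tau\setminus\{\mu\}$ come first, followed by a direct sum $\overline V$ of copies of $\nabla(\mu)$, followed by the sections labelled outside $\tau$. By the last assertion of (3), the first two steps are $O_{\tau\setminus\{\mu\}}(V)$ and $O_\tau(V)$. Again by (3), the natural maps
$$\Hom_G(\Delta(\mu),V)\leftarrow\Hom_G(\Delta(\mu),O_\tau(V))\to\Hom_G(\Delta(\mu),\overline V)\leftarrow\Hom_G(\nabla(\mu),\overline V)$$
are isomorphisms. Evaluation now gives the required map.
\end{proof}

Suppose that $k$ is a field. Then $G$-modules form a highest weight category, see \cite[Appendix]{D2}. We write $L(\lambda)$ for the simple module with highest weight $\lambda$, $Q(\lambda)$ for its injective hull, and $M(\lambda)$ for the indecomposable tilting module. The module $M(\lambda)$ contains $\Delta(\lambda)$ with a Weyl filtered quotient, and maps onto $\nabla(\lambda)$ with a kernel having a good filtration. Each of its endomorphisms is the sum of a scalar and a nilpotent endomorphism. Tilting modules are determined by their characters and, by (2), are closed under tensor products.

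\section{Covariants and their leading terms}

From now on $k[G]$ and $A(\pi)$ carry the conjugation action of \cite[Section 6]{D3}. In Sweedler's notation its structure map is
$$\kappa(f)=\textstyle\sum f_2\otimes f_3S(f_1).$$
If $\kappa(g)=\sum g'\otimes g''$ then
$$\kappa(fg)=\textstyle\sum f_2g'\otimes f_3g''S(f_1).\eqno{(1)}$$
Hence the invariants form a subalgebra, and multiplication {\it on the right} by an invariant is a $G$-map. Invariants will always act on this side.

For a module $V$ that is free of finite rank we have the $G$-map
$$c_V:V\otimes V^*\to k[G],\qquad c_V(x\otimes\xi)(u)=\xi(ux)\quad(u\in\dot U).$$
It takes the canonical invariant to the character $\chi_V$, where $\chi_V(u)=\trace(u,V)$. We write $\chi(\lambda)$ for $\chi_{\Delta(\lambda)}$. Under conjugation the section in Section 2, (4) is the tensor product module $\nabla(\lambda)\otimes\nabla(\lambda^*)$. So each $A(\pi)$ has a good filtration.

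Let $V$ have a Weyl filtration. By a {\it covariant} we mean a $G$-map $\gamma:V\to k[G]$. For $\lambda\in X^+$ we define $\gamma_\lambda\in(V^0)^*$ by $\gamma_\lambda(x)=\gamma(x)(1_\lambda)$, and we put
$$V[\lambda]=\{\phi\in(V^0)^*\mid\phi(F_i^{(a)}V^{a\alpha_i})=0\hbox{ for all }i\in I,\ a>\ip i\lambda\}.$$
Let $A_{\leq\lambda}=A(\{\nu\in X^+\mid\nu\leq\lambda\})$. We say that $\gamma$ has {\it leading term} $(\lambda,\phi)$ if $\gamma(V)\subseteq A_{\leq\lambda}$ and $\gamma_\lambda=\phi$.

Multiplication is a map of regular comodules, so $A_{\leq\lambda}A_{\leq\nu}\subseteq A_{\leq\lambda+\nu}$. The restriction to $T$ of an element of $A_{\leq\lambda}$ involves only weights $\leq\lambda$, and restriction is an algebra map. This gives:

\fact{2}{If $\gamma$ has leading term $(\lambda,\phi)$ then $\gamma\chi(\nu)$ has leading term $(\lambda+\nu,\phi)$.}

\begin{lemma}
For a $G$-map $\theta:V\otimes\Delta(\lambda)\to\nabla(\lambda)$ define $\phi\in(V^0)^*$ by $\theta(x\otimes x_\lambda)=\phi(x)y_\lambda$. Then $\theta\mapsto\phi$ is an isomorphism from $\Hom_G(V\otimes\Delta(\lambda),\nabla(\lambda))$ onto $V[\lambda]$.
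\end{lemma}

\begin{proof}
Let $B$ be the Borel subgroup whose modules are the $X$-graded integrable $U^-$-modules. Let $k_\lambda$ be the rank one $B$-module of weight $\lambda$, and let $V'$ be the dual of $V$ formed using $S^{-1}$. By Section 2, (1) and adjunction,
$$\Hom_G(V\otimes\Delta(\lambda),\nabla(\lambda))=\Hom_B(V\otimes\Delta(\lambda),k_\lambda)=\Hom_B(\Delta(\lambda),V'\otimes k_\lambda).$$
The map corresponding to $\theta$ takes $x_\lambda$ to $\phi\otimes1$. By the presentation of $\Delta(\lambda)$, the only conditions on $\phi$ are that $F_i^{(a)}(\phi\otimes1)=0$ for $a>\ip i\lambda$. But $F_i^{(a)}(\phi\otimes1)$ is a unit multiple of $(\phi\circ F_i^{(a)})\otimes1$.
\end{proof}

\begin{proposition}
Let $V$ have a Weyl filtration.

(i) For $\lambda\in X^+$ and $\phi\in V[\lambda]$ there is a covariant with leading term $(\lambda,\phi)$.

(ii) Let $\pi$ be saturated. Suppose given, for each $\lambda\in\pi$, covariants with leading terms $(\lambda,\phi)$, where $\phi$ runs over a $k$-basis of $V[\lambda]$. Then together these covariants form a $k$-basis of $\Hom_G(V,A(\pi))$.
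\end{proposition}

\begin{proof}
Let $\lambda$ be maximal in a finite saturated set $\tau$. Since $A(\tau\setminus\{\lambda\})$ has a good filtration, the functor $\Hom_G(V,-)$ is exact on the sequence given by Section 2, (4). Moreover
$$\Hom_G(V,\nabla(\lambda)\otimes\Delta(\lambda)^*)=\Hom_G(V\otimes\Delta(\lambda),\nabla(\lambda)).$$
By Lemma 3.1 we get an exact sequence
$$0\to\Hom_G(V,A(\tau\setminus\{\lambda\}))\to\Hom_G(V,A(\tau))\to V[\lambda]\to0,$$
in which the last map is $\gamma\mapsto\gamma_\lambda$. This gives (i). It gives (ii) for finite $\pi$ by induction, and in general by taking unions.
\end{proof}

We apply this with $V=k$.

\begin{corollary}
The characters $\chi(\lambda)$, $\lambda\in\pi$, form a $k$-basis of $A(\pi)^G$. Restriction to $T$ is injective on $k[G]^G$, which is therefore commutative. If $k$ is a field then the $\chi_{M(\lambda)}$, $\lambda\in\pi$, also form a basis of $A(\pi)^G$.
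\end{corollary}

Now let $k$ be a field. A $G$-map $\theta:V\otimes M(\lambda)\to M(\lambda)$ corresponds to a $G$-map $V\to M(\lambda)\otimes M(\lambda)^*$. Composing with $c_{M(\lambda)}$ we obtain a covariant $\gamma^\theta$, with
$$\gamma^\theta(x)(u)=\trace(u\circ\theta(x\otimes-),M(\lambda)).$$
The next result is the analogue for covariants of \cite[Proposition 6.8]{D3}.

\begin{lemma}
Let $k$ be a field and let $V$ have a Weyl filtration. Then $\Hom_G(V,A(\pi))$ is spanned by the $\gamma^\theta$, with $\lambda\in\pi$ and $\theta:V\otimes M(\lambda)\to M(\lambda)$.
\end{lemma}

\begin{proof}
By Section 2, (2) and (3), both of the maps
$$\Hom_G(V\otimes M(\lambda),M(\lambda))\to\Hom_G(V\otimes M(\lambda),\nabla(\lambda))\to\Hom_G(V\otimes\Delta(\lambda),\nabla(\lambda))$$
are surjective. For $x\in V^0$, the value $\gamma^\theta_\lambda(x)$ is the scalar by which $\theta(x\otimes-)$ acts on the line $M(\lambda)^\lambda$. So, by Lemma 3.1, every $(\lambda,\phi)$ with $\phi\in V[\lambda]$ is the leading term of some $\gamma^\theta$. Now apply Proposition 3.2(ii).
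\end{proof}

\section{A filtration by free modules over the class functions}

In this section $k$ is any commutative ring.

\begin{definition}
A saturated submonoid $\pi$ of $X^+$ is admissible if there are weights $\omega_i\in\pi$ and positive integers $m_i$, $i\in I$, such that $\ip j{\omega_i}=m_i\delta_{ij}$ and
$$\pi=(\pi\cap X^W)+\textstyle\sum_{i\in I}\zed_{\geq0}\,\omega_i .$$
We call $\pi$ simply connected if, in addition, all $m_i$ are $1$.
\end{definition}

If the derived group is simply connected then $X^+$ is a simply connected monoid, and $A(X^+)=k[G]$. The polynomial dominant weights of ${\rm GL}_n$ form a simply connected monoid, and $A(\pi)$ is then the algebra of quantum matrices. The dominant weights of the Vinberg monoid give another example. For ${\rm SO}_{2n+1}$ the monoid $X^+$ is admissible, with one $m_i$ equal to $2$.

We fix an admissible $\pi$ and write $A$ for the bialgebra $A(\pi)$ and $J$ for $A^G$. A $(J,G)$-module is a $G$-module on which $J$ acts by $G$-endomorphisms. For a $G$-module $H$ we regard $H\otimes J$ as a $(J,G)$-module, with $G$ acting on the first factor and $J$ on the second.

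Let ${\bf B}(\mu)$ be the canonical basis of $\Delta(\mu)$ and ${\bf B}(\mu)^0$ its zero weight part. We write $b^*$ for the dual basis vectors. By \cite[14.3.2]{L}, the submodule $\sum_{a>n}F_i^{(a)}U^-$ of $U^-$ is spanned by a subset of the canonical basis. By \cite[14.4.11]{L}, the map $u\mapsto ux_\mu$ takes each canonical basis element to $0$ or into ${\bf B}(\mu)$. So there are integers $\varepsilon_i(b)\geq0$, independent of $k$ and $v$, such that $\sum_{a>n}F_i^{(a)}\Delta(\mu)$ is spanned by the $b\in{\bf B}(\mu)$ with $\varepsilon_i(b)>n$. Hence:

\fact{1}{$\Delta(\mu)[\lambda]$ has as a basis the $b^*$ with $b\in{\bf B}(\mu)^0$ and $\varepsilon_i(b)\leq\ip i\lambda$ for all $i$.}

For $b\in{\bf B}(\mu)^0$ we put
$$\lambda(b)=\textstyle\sum_{i\in I}\lceil\varepsilon_i(b)/m_i\rceil\,\omega_i .$$

\begin{proposition}
For each $b\in{\bf B}(\mu)^0$ choose a covariant $\gamma_b$ with leading term $(\lambda(b),b^*)$. Then the $\gamma_b$ form a $J$-basis of $\Hom_G(\Delta(\mu),A)$. If $V$ has a Weyl filtration then $\Hom_G(V,A)$ is a free $J$-module, of rank equal to the $k$-rank of $V^T$.
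\end{proposition}

\begin{proof}
The $\gamma_b$ exist by (1) and Proposition 3.2(i). Since $\pi$ is admissible, an element $\lambda\in\pi$ satisfies $\ip i\lambda\geq\varepsilon_i(b)$ for all $i$ if and only if $\lambda\in\lambda(b)+\pi$. By Section 3, (2), the covariant $\gamma_b\chi(\nu)$ has leading term $(\lambda(b)+\nu,b^*)$. Thus, as $b$ runs over ${\bf B}(\mu)^0$ and $\nu$ over $\pi$, every pair $(\lambda,b^*)$ with $\lambda\in\pi$ and $b^*$ in the basis (1) occurs exactly once. By Proposition 3.2(ii) the $\gamma_b\chi(\nu)$ form a $k$-basis of $\Hom_G(\Delta(\mu),A)$. The $\chi(\nu)$ form a $k$-basis of $J$, so the $\gamma_b$ form a $J$-basis.

The last assertion follows because $\Hom_G(-,A)$ is exact on modules with a Weyl filtration.
\end{proof}

\begin{theorem}
Let $k$ be a commutative ring, $v\in k$ a unit and $\pi$ an admissible monoid. List $X^+$ as $\mu(1),\mu(2),\ldots$ in such a way that each initial segment is saturated. Then $A=A(\pi)$ has an exhaustive $(J,G)$-module filtration $0=Y_0\subseteq Y_1\subseteq\cdots$ with
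$$Y_j/Y_{j-1}\cong\nabla(\mu(j))^{\oplus r_j}\otimes J,\qquad r_j={\rm rank}_k\,\nabla(\mu(j))^T.$$
In particular $A$ is a free $J$-module.
\end{theorem}

\begin{proof}
Let $Y_j=O_\tau(A)$, for the conjugation action, where $\tau=\{\mu(1),\ldots,\mu(j)\}$. This is stable under all $G$-endomorphisms of $A$, and so under $J$. By Lemma 2.1, including its naturality, we have
$$Y_j/Y_{j-1}\cong\nabla(\mu(j))\otimes\Hom_G(\Delta(\mu(j)),A)$$
as $(J,G)$-modules. Now apply Proposition 4.2.
\end{proof}

\begin{corollary}
Let $k$ be a field, $P$ a $J$-module and $V$ a module with a Weyl filtration. Then the natural map $\Hom_G(V,A)\otimes_JP\to\Hom_G(V,A\otimes_JP)$ is an isomorphism.
\end{corollary}

\begin{proof}
By the theorem, $A\otimes_J-$ is exact and $A\otimes_JP$ is filtered by direct sums of induced modules. So $\Ext^1_G(V,A\otimes_JP)=0$, and the right hand side is an exact functor of $P$. Both sides are right exact and commute with direct sums, and they agree for $P=J$.
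\end{proof}

\begin{remark}\rm
Some condition on $\pi$ is needed. For $v=1$, $k={\mathbb C}$ and $G={\rm PGL}_3$ the algebra of class functions is not regular, so the regular ring $k[G]$ cannot be free over it.
\end{remark}

\section{Steinberg modules}

In this section and the next, $k$ is a field of characteristic $p\geq0$, the parameter $v$ is a root of unity (possibly $1$), and $\pi$ is simply connected. We put $\rho=\sum_i\omega_i$ and write $\ell_i$ for the multiplicative order of $v^{2d_i}$. If $p>0$ then $s$ denotes any non-negative integer. If $p=0$ we allow only $s=0$, and $p^s$ means $1$. We set
$$\sigma_s=\textstyle\sum_i(\ell_ip^s-1)\omega_i\in\pi,\qquad\St_s=\Delta(\sigma_s),\qquad\delta_s=\chi(\sigma_s)\in J,$$
and
$$X_s=\{\lambda\in X\mid\ell_ip^s\hbox{ divides }\ip i\lambda\hbox{ for all }i\}.$$

Since $d_i\ip i{\alpha_j}=d_j\ip j{\alpha_i}$, the integer $\ell_i$ divides $\ell_j\ip i{\alpha_j}$. So $X_s$ contains the weights $\ell_jp^s\alpha_j$, and is therefore $W$-stable. These weights are the simple roots of a root system with Weyl group $W$, cf.\ \cite[2.2.4]{L}. Put $\ell_\alpha=\ell_i$ for $\alpha\in W\alpha_i$. Weyl's character formula, together with the denominator formula for this root system, gives
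$$\ch\St_s=e^{\sigma_s}\prod_{\alpha>0}\big(1+e^{-\alpha}+\cdots+e^{-(\ell_\alpha p^s-1)\alpha}\big).\eqno{(1)}$$

We use two known facts in characteristic $0$, which hold for roots of unity of every order. They are the linkage principle and the irreducibility of the Weyl modules at special points; see \cite{An}, and also \cite[Section 6]{Mc} and \cite{Ne}.

\fact{2}{Let $p=0$. If $L(\mu)$ is a composition factor of $\Delta(\lambda)$ then $\mu+\rho$ and $\lambda+\rho$ are conjugate under the group generated by $W$ and the translations by the $\ell_i\alpha_i$.}

\fact{3}{Let $p=0$. If $\lambda\in X^+$ and $\lambda+\rho\in X_0$ then $\Delta(\lambda)$ is simple.}

The modules in (3) are also projective. Indeed, if $\Ext^1_G(\Delta(\lambda),L(\mu))\neq0$ then $L(\lambda)$ is a composition factor of $\nabla(\mu)/L(\mu)$. But then $\mu+\rho\in X_0$ by (2), so that $\nabla(\mu)$ is simple by (3), a contradiction.

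The following lemma is well known under the usual restrictions on the order of $v$. We deduce the general case from characteristic $0$.

\begin{lemma}
The module $\St_s$ is simple. Hence $\St_s\cong\nabla(\sigma_s)$ is a tilting module.
\end{lemma}

\begin{proof}
By (3) we may assume $p>0$. We may also assume that the Dynkin diagram is connected. Let $g$ be the determinant of the contravariant form on the integral Weyl module of highest weight $\sigma_s$, with respect to the canonical basis. A specialization of this module is simple if and only if $g$ does not vanish at the parameter.

By \cite[19.3.3]{L} we have $g\in1+\vv^{-1}\zed[\vv^{-1}]$. Weyl modules over ${\mathbb C}$ are simple when the parameter is not a root of unity, see \cite{Ja}. So $g$ is a power of $\vv$ times a product of cyclotomic polynomials. Let $v$ have order $m$. If $g(v)=0$ in $k$ then $g(\zeta)=0$ for a complex root of unity $\zeta$ of order $mp^j$, for some $j\geq0$. It therefore suffices to show that $\Delta(\sigma_s)$ is simple over ${\mathbb C}$ at each such $\zeta$.

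The order of $\zeta^{2d_i}$ is $\ell_ip^{e_i}$, for some $e_i\geq0$. The ratio of the largest $d_i$ to the smallest is $1$, $2$ or $3$, so any two of the $e_i$ differ by at most $1$. Hence either all $e_i\leq s$ or all $e_i\geq s$. In the first case (3) applies at $\zeta$.

In the second case the group in (2), formed at $\zeta$, preserves $X_s$. So a composition factor $L(\mu)$ has $\mu+\rho\in X_s$, and therefore $\ip i{\mu+\rho}\geq\ell_ip^s$ for all $i$. Thus $\mu-\sigma_s$ is dominant. Since $\mu\leq\sigma_s$, we get $\mu=\sigma_s$.
\end{proof}

\begin{lemma}
For each finite dimensional $G$-module $V$ there is an $s$ such that $\Ext^1_G(V\otimes\St_s^*,D)=0$ for all finite dimensional modules $D$ with a good filtration.
\end{lemma}

\begin{proof}
By Lemma 5.1 we have $\St_s^*\cong\Delta(\lambda)$, where $\lambda=\sigma_s^*$. If $p=0$ then $\lambda+\rho\in X_0$. So this module is projective, and so is its tensor product with $V$.

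Let $p>0$. Choose a basis $z_1,\ldots,z_n$ of $V$, with weights $\nu_1,\ldots,\nu_n$, such that $\nu_a>\nu_b$ implies $a<b$. Take $s$ so large that all $\lambda+\nu_a$ are dominant. The vectors $z_a\otimes x_\lambda$ generate $V\otimes\Delta(\lambda)$. Modulo the submodule generated by its predecessors, $z_a\otimes x_\lambda$ generates a quotient of $\Delta(\lambda+\nu_a)$. By Brauer's formula the dimensions of the $\Delta(\lambda+\nu_a)$ add up to that of $V\otimes\Delta(\lambda)$, so none of these quotients is proper. Thus $V\otimes\Delta(\lambda)$ has a Weyl filtration, and the result follows.
\end{proof}

We now define $\sigma$, $\St$ and $\delta$ to be $\sigma_s$, $\St_s$ and $\delta_s$, with $s=0$ if $p=0$ and $s=1$ if $p>0$. We put $N_i=\ip i\sigma+1$, so that $N_i$ is $\ell_i$ or $\ell_ip$ respectively.

\fact{4}{Every $\delta_s$ divides a power of $\delta$ in $J$.}

Only the case $p>0$ needs proof. Put $a(\lambda)=\sum_{w\in W}{\rm sgn}(w)e^{w\lambda}\in k[X]$ and $a=a(\sigma_0+\rho)$. On restricting to $T$ we have $\delta_s\,a(\rho)=a(p^s(\sigma_0+\rho))=a^{p^s}$. Hence $\delta_s=\delta_0a^{p^s-1}$. In particular $\delta_1^{\,e}=\delta_0^{\,e-1}\delta_s$ for $s\geq1$ and $e=(p^s-1)/(p-1)$, which gives (4) for $s\geq1$. Finally $\delta_1=\delta_0a^{p-1}$ gives $\delta_1^{\,p+1}=\delta_0^{\,p}\delta_2$, which gives (4) for $s=0$.

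\begin{lemma}
If $M(\lambda)$ is a summand of $\St\otimes V$, for some finite dimensional $V$, then $\ip i\lambda\geq N_i-1$ for all $i$.
\end{lemma}

\begin{proof}
Fix $i$ and put $N=N_i$. Let $0\leq a,b<N$. By the quantum Lucas formula, the Gaussian binomial coefficient ${a+b\brack a}$ at $v^{d_i}$ vanishes when $a+b\geq N$, while ${N-1\brack a}\neq0$. So the $F_i^{(a)}$, $0\leq a<N$, span a local subalgebra ${\bf u}$ of $U^-$. Moreover the Weyl module $C$ for $G_i$ with highest weight $(N-1)\omega_i$ is simple, hence tilting, and it is free of rank one over ${\bf u}$.

For any finite dimensional $G_i$-module $V'$, the module $C\otimes V'$ is free over ${\bf u}$. To see this, filter $V'$ by graded subspaces, stable under all $F_i^{(a)}$, with one dimensional sections. Each resulting section of $C\otimes V'$ is free of rank one.

The restriction of $\St$ to $G_i$ is a tilting module. By (1) its character is $h\cdot\ch C$ with $h\in\zed[X]$, and $h$ is invariant under the $i$th simple reflection. So $h=\ch V_1-\ch V_2$ for some tilting $G_i$-modules $V_1,V_2$. Comparing characters gives
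$$\St\oplus(C\otimes V_2)\cong C\otimes V_1 .$$
Thus $M(\lambda)$ is a $G_i$-summand of $C\otimes V_1\otimes V$, and hence is free over ${\bf u}$.

A highest weight vector $x$ of $M(\lambda)$ lies outside ${\rm rad}({\bf u})M(\lambda)$, so it is part of a ${\bf u}$-basis. Therefore $F_i^{(N-1)}x\neq0$, which forces $\ip i\lambda\geq N-1$.
\end{proof}

\section{Separation of variables at a root of unity}

We keep the assumptions of Section 5. The algebra $J$ is a domain, by Corollary 3.3, and it acts on $\Ext^1_G(V,A)$ through its action on $A$. We bound the annihilators of these modules, first from below and then from above.

\begin{lemma}
Let $M$ be a tilting module belonging to $\pi$. Let $V$ be a finite dimensional module such that $\Ext^1_G(V\otimes M^*,D)=0$ for all finite dimensional $D$ with a good filtration. Then $\chi_M$ annihilates $\Ext^1_G(V,A)$.
\end{lemma}

\begin{proof}
Let $Z=M\otimes M^*$, with structure map $z\mapsto\sum z'\otimes z''$ and canonical invariant $\iota$. Make $\tilde A=A\otimes Z$ into a $G$-module by
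$$f\otimes z\mapsto\textstyle\sum(f_2\otimes z')\otimes f_3z''S(f_1).$$
The map $A\to\tilde A$, $f\mapsto f\otimes\iota$, is a $G$-map because $\iota$ is invariant. The map $\tilde A\to A$, $f\otimes z\mapsto fc_M(z)$, is a $G$-map by Section 3, (1). Their composite is right multiplication by $\chi_M$. So it is enough to prove that $\Ext^1_G(V,\tilde A)=0$.

The bicomodule filtration of $A$ given by Section 2, (4) induces a $G$-module filtration of $\tilde A$. Its sections are
$$\nabla(\lambda)\otimes M\otimes M^*\otimes\nabla(\lambda^*)\cong D\otimes M,\qquad\hbox{where }D=\nabla(\lambda)\otimes M^*\otimes\nabla(\lambda^*).$$
The module $D$ has a good filtration, so
$$\Ext^1_G(V,D\otimes M)\cong\Ext^1_G(V\otimes M^*,D)=0 .$$
Since $\Ext^1_G(V,-)$ commutes with direct limits, we are done.
\end{proof}

\begin{proposition}
Let $Z=\St\otimes\St^*$ and let $\iota:k\to Z$ be the canonical embedding. The image of $\iota^*:\Hom_G(Z,A)\to\Hom_G(k,A)=J$ is $\delta J$. Consequently
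$$\Ext^1_G(Z/k,A)\cong J/\delta J .$$
\end{proposition}

\begin{proof}
The image ${\mathfrak a}$ is an ideal of $J$, and it contains $\iota^*(c_\St)=\delta$. Let ${\mathfrak b}$ be the span of the $\chi_{M(\lambda)}$ with $\lambda\in\sigma+\pi$. We first show that ${\mathfrak a}\subseteq{\mathfrak b}$.

By Lemma 3.4, ${\mathfrak a}$ is spanned by the functions
$$f(u)=\trace(u\circ\theta\circ(\iota\otimes1),M),$$
where $M=M(\nu)$, $\nu\in\pi$, and $\theta:Z\otimes M\to M$ is a $G$-map. By cyclicity of the trace,
$$f(u)=\trace(u\circ\psi,Z\otimes M),\qquad\hbox{where }\psi=(\iota\otimes1)\circ\theta\in\End_G(Z\otimes M).$$
Decompose the tilting module $Z\otimes M$ into indecomposable summands. Only the diagonal components of $\psi$ contribute to the trace. Each is a scalar plus a nilpotent $G$-endomorphism, and the nilpotent part contributes $0$, since it commutes with $u$.

So $f$ is a linear combination of characters of summands $M(\lambda)$ of $\St\otimes\St^*\otimes M$. Since $f\in J$, only weights $\lambda\in\pi$ have non-zero coefficient, by Corollary 3.3. By Lemma 5.3 and Definition 4.1 these weights lie in $\sigma+\pi$. Thus $\delta J\subseteq{\mathfrak a}\subseteq{\mathfrak b}$.

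Now let $\nu\in\pi$. The element $\delta\chi(\nu)$ lies in ${\mathfrak b}$ and has leading term $(\sigma+\nu,1)$. So it is the sum of $\chi_{M(\sigma+\nu)}$ and a combination of characters $\chi_{M(\lambda)}$ with $\lambda\in\sigma+\pi$, $\lambda<\sigma+\nu$. Induction on the dominance order gives ${\mathfrak b}\subseteq\delta J$. Hence ${\mathfrak a}=\delta J$.

The last assertion follows from the long exact sequence, as $\Ext^1_G(Z,A)=0$.
\end{proof}

For a commutative $J$-algebra $R$ we write $A_R$ for the $(R,G)$-module $A\otimes_JR$. Taking for $R$ a residue field of $J$ gives a fibre of $A$.

\begin{theorem}
Let $k$ be a field, $v\in k$ a root of unity and $\pi$ a simply connected monoid. Let $R$ be a commutative $J$-algebra.

(i) The $G$-module $A_R$ is injective if and only if $\delta$ is invertible in $R$.

(ii) In that case there is an isomorphism of $(R,G)$-modules
$$A_R\cong\bigoplus_{\mu\in X^+}Q(\mu)\otimes P(\mu),$$
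where $P(\mu)$ is a finitely generated stably free $R$-module of rank $\dim L(\mu)^T$.

(iii) Let $\pp$ be a prime ideal of $J$. There is a $G$-module $H$ with $A_\pp\cong H\otimes J_\pp$, as $(J_\pp,G)$-modules, if and only if $\delta\notin\pp$. In that case $H\cong\ind_T^Gk$.
\end{theorem}

\begin{proof}
We proceed in four steps.

\medskip
{\it Step 1.}\quad Suppose that $A_R$ is injective. Then $\iota^*:\Hom_G(Z,A_R)\to\Hom_G(k,A_R)$ is surjective. By Corollary 4.4 this map is obtained from the map of Proposition 6.2 by applying $-\otimes_JR$. Hence $\delta R=R$.

\medskip
{\it Step 2.}\quad Let $R=J[\delta^{-1}]$ and let $V$ be finite dimensional. By Lemmas 5.1, 5.2 and 6.1, some $\delta_s$ annihilates $\Ext^1_G(V,A)$. By Section 5, (4), so does a power of $\delta$. Therefore
$$\Ext^1_G(V,A_R)=\Ext^1_G(V,A)[\delta^{-1}]=0 .$$
As this holds for all finite dimensional $V$, the module $A_R$ is injective.

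\medskip
{\it Step 3.}\quad We keep $R=J[\delta^{-1}]$. The functor $\Phi=\Hom_G(-,A_R)$ is exact, by Step 2. We claim that $\Phi(V)$ is finitely generated and stably free, of rank $\dim V^T$, for each finite dimensional $V$.

This property passes to extensions, so it suffices to treat $V=L(\mu)$, by induction on $\mu$. Let $V'$ be the radical of $\Delta(\mu)$. We have an exact sequence
$$0\to\Phi(L(\mu))\to\Phi(\Delta(\mu))\to\Phi(V')\to0 .$$
By induction $\Phi(V')$ is stably free of rank $\dim(V')^T$, so the sequence splits. The middle term is free of rank $\dim\Delta(\mu)^T$, by Proposition 4.2. The claim follows.

Put $P(\mu)=\Phi(L(\mu))$. Since $\End_G(L(\mu))=k$, the $G$-socle of $A_R$ is $\bigoplus_\mu L(\mu)\otimes P(\mu)$. The restriction map $\Hom_G(Q(\mu),A_R)\to P(\mu)$ is $R$-linear and surjective, and $P(\mu)$ is projective. Choosing $R$-linear sections and evaluating, we get an $(R,G)$-map
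$$\textstyle\bigoplus_\mu Q(\mu)\otimes P(\mu)\to A_R,$$
which is an isomorphism on $G$-socles. Both sides are injective $G$-modules, so the map is an isomorphism.

This proves (ii) for $J[\delta^{-1}]$. Base change gives (ii) for every $R$ in which $\delta$ is invertible. A direct sum of injective comodules is injective, so, with Step 1, we also have (i).

\medskip
{\it Step 4.}\quad We have $\Hom_G(V,\ind_T^Gk)=(V^T)^*$. So $\ind_T^Gk$ is injective, and it contains $Q(\mu)$ as a summand exactly $\dim L(\mu)^T$ times. If $\delta\notin\pp$ then the $P(\mu)$ are free over the local ring $J_\pp$, and (ii) gives $A_\pp\cong\ind_T^Gk\otimes J_\pp$.

Conversely, suppose that $A_\pp\cong H\otimes J_\pp$, and let $K$ be the field of fractions of $J$. Since $\delta\neq0$, the module $H\otimes K\cong A_K$ is injective, by (i). Hence $H$ is injective. So $A_\pp$ is injective, and $\delta\notin\pp$ by (i). Finally
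$$\dim_k\Hom_G(L(\mu),H)=\dim_K\Hom_G(L(\mu),A_K)=\dim L(\mu)^T,$$
so that $H\cong\ind_T^Gk$.
\end{proof}

\begin{corollary}
Suppose that $I\neq\emptyset$. There is a $G$-module $H$ with $A\cong H\otimes J$, as $(J,G)$-modules, if and only if $p=0$ and all $\ell_i$ are $1$.
\end{corollary}

\begin{proof}
If $H$ exists then $\delta$ lies in no prime ideal of $J$, so it is a unit of $k[X]$. It involves both $e^\sigma$ and $e^{w_0\sigma}$ with coefficient $1$. Hence $\sigma=w_0\sigma$, which means that all $N_i$ are $1$.

Conversely, if $p=0$ and all $\ell_i$ are $1$ then all Weyl modules are simple and projective, by Section 5, (3). So $A$ is the direct sum of its isotypic components $L(\mu)\otimes\Hom_G(\Delta(\mu),A)$, and Proposition 4.2 applies.
\end{proof}

\begin{remark}\rm
If $p=0$ then Lemma 6.1 applies with $M=\St$ for every $V$. Together with Proposition 6.2 this shows that $\delta J$ is precisely the common annihilator of the modules $\Ext^1_G(V,A)$.
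\end{remark}

\begin{remark}\rm
Let $k$ be algebraically closed and let $\pp$ be the maximal ideal of $J$ given by a point $t$ of the torus. We can read off the condition $\delta\in\pp$ from Section 5, (1). If $p>0$ it says that $\alpha(t)^{\ell_\alpha}=1$ for some root $\alpha$. For $v=1$ the complement is the regular semisimple locus, as one expects from the geometry of conjugacy classes.

If $p=0$ the condition says that $\alpha(t)^{\ell_\alpha}=1$ and $\alpha(t)\neq1$ for some root $\alpha$. So in characteristic $0$ variables separate at some singular points too, for example at $t=1$.
\end{remark}

\section{The case of quantum general linear groups}

The group $G(n)$ of \cite{DD}, which is the one used in \cite{D3}, differs from the group of Section 2 by a twist. We check that this does not affect our results.

Say that $f\in k[G]$ has weight $(\lambda,\mu)$ if $f(u)=f(1_\lambda u1_\mu)$ for all $u$. Let $\beta:X\times X\to k^\times$ be a bicharacter. The Hopf algebra $k[G]^\beta$ is the coalgebra $k[G]$ with product and antipode
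$$f*g=\beta(\lambda,\lambda')\beta(\mu,\mu')^{-1}fg,\qquad S^\beta(f)=\beta(\lambda,\lambda)^{-1}\beta(\mu,\mu)S(f),$$
for $f$ and $g$ of weights $(\lambda,\mu)$ and $(\lambda',\mu')$. It has the same comodules as $k[G]$.

\begin{lemma}
Define $\Theta:k[G]\to k[G]^\beta$ by $\Theta(f)=\beta(\lambda-\mu,\lambda)f$, for $f$ of weight $(\lambda,\mu)$. Then $\Theta$ is an isomorphism of conjugation modules which preserves each $A(\pi)$. It fixes each invariant $c$, and $\Theta(fc)=\Theta(f)*c$.
\end{lemma}

\begin{proof}
Take a term $f_1\otimes f_2\otimes f_3$ of the iterated coproduct of $f$, with factors of weights $(\lambda,\lambda')$, $(\lambda',\mu')$ and $(\mu',\mu)$. Then $S(f_1)$ has weight $(-\lambda',-\lambda)$, and so
$$f_3*S^\beta(f_1)=\beta(\lambda'-\mu',\lambda')\,\beta(\lambda-\mu,\lambda)^{-1}f_3S(f_1).$$
This shows that $\Theta$ intertwines the two conjugation actions. It is bijective, and it preserves subcoalgebras. An invariant is a sum of elements $g$ of weights $(\nu,\nu)$. For such $g$ we have $\Theta(g)=g$ and
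$$\Theta(fg)=\beta(\lambda-\mu,\lambda+\nu)fg=\Theta(f)*g .\qedhere$$
\end{proof}

Thus Theorems 4.3 and 6.3 hold for all the twists $k[G]^\beta$.

Now take the root datum of ${\rm GL}_n$. For a suitable $\beta$ the Hopf algebra $k[G]^\beta$ is $k[G(n)]$, with parameter $q=v^{\pm2}$ (the sign depends on conventions), see \cite{AST} and \cite{DPW}. The bialgebra $A(n)$ of \cite{D3} corresponds to the monoid of polynomial dominant weights.

If $k$ is a field in which $q$ is not a square, we first adjoin a square root. Injectivity descends along this extension. So does the freeness of the graded modules $\Hom_G(\Delta(\mu),A(n))$, and the corresponding modules for $k[G(n)]$ are their localizations at the determinant. The remaining arguments for Theorems 4.3 and 6.3 then apply over $k$ itself. In particular Theorem 4.3 contains \cite[Theorem 7.4]{D3}, and Theorem 6.3 and Corollary 6.4 give the following.

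\begin{corollary}
Let $k$ be a field of characteristic $p\geq0$, let $q\in k$ be a root of unity of order $\ell$, and let $n\geq2$. Put $N=\ell$ if $p=0$ and $N=\ell p$ if $p>0$. Let $A$ be $A(n)$ or $k[G(n)]$, and let $\delta\in J$ be the class function whose restriction to the diagonal torus is
$$\prod_{1\leq a<b\leq n}\frac{t_a^N-t_b^N}{t_a-t_b}.$$
For a prime ideal $\pp$ of $J$, the $(J_\pp,G(n))$-module $A_\pp$ has the form $H\otimes J_\pp$ if and only if $\delta\notin\pp$. The $(J,G(n))$-module $A$ has the form $H\otimes J$ if and only if $p=0$ and $q=1$.
\end{corollary}

\begin{remark}\rm
For $A(n)$ we have $\omega_i=(1^i,0^{n-i})$, so the generator $\gamma_b$ of Proposition 4.2 is homogeneous of degree $\sum_i i\,\varepsilon_i(b)$. The degrees of the generators in Theorem 4.3 are therefore the same for all $k$ and $v$. Comparison with $k={\mathbb C}$, $v=1$ identifies them with Kostant's generalized exponents. For descriptions of these exponents in terms of crystals see \cite{LL}.
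\end{remark}

\end{document}
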